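\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.8in]{geometry}
\newcommand{\pd}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\kr}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\title{Superintegrability at one energy level,\\ isomonodromy and the Racah-Wilson algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\hrule
\begin{abstract}
\noindent
Two-dimensional Schr\"odinger operators that are superintegrable at a single energy are shown to have the Painlev\'e property in two complex variables. The metric, the magnetic field and the potential are arbitrary analytic functions, the symmetries have any order and no separation of variables is assumed. The invariants of the operator extend meromorphically to the universal cover of the configuration space of two points on a punctured sphere and are given by holomorphic tau functions. Operators of this kind are constructed from Schlesinger systems of types $A$, $D$ and $E$. For generic structure constants, those whose second-order symmetries generate the Racah-Wilson algebra are classified: they are exactly the operators of type $D_4$. They include the 3-parameter model on the 2-sphere and operators built from the two-variable Garnier transcendents.

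\medskip\noindent
{\small AMS classification scheme numbers: 81R12, 34M55, 34M56, 37K10}
\end{abstract}
\hrule

\section{Introduction}
The aim of this paper is to determine what kind of functions can occur as the coefficients of a superintegrable Schr\"odinger operator in two dimensions. The symmetries will be required to exist at one value of the energy only. It will be proved that this weak condition already forces the Painlev\'e property, whatever the metric, the magnetic field and the order of the symmetries. It will also be proved that the operators with generic Racah-Wilson symmetry are in correspondence with a class of isomonodromic deformations.

\subsection{Superintegrable systems and the Racah-Wilson algebra}
A Hamiltonian $H$ on a surface is superintegrable if it commutes with two differential operators $X$, $Y$ such that the monomials $H^iX^jY^k$, ordered or symmetrized, are linearly independent \cite{MPW}. The second-order scalar systems are known, and the most general of them is the 3-parameter model on the 2-sphere \cite{KMP}. Genest, Vinet and Zhedanov \cite{GVZ} identified its symmetry algebra with the Racah-Wilson algebra
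\begin{align}\label{RW}
\begin{aligned}
[K_2,K_3]&=a_2K_2^2+a_1\{K_1,K_2\}+c_1K_1+dK_2+e_1,\\
[K_3,K_1]&=a_1K_1^2+a_2\{K_1,K_2\}+c_2K_2+dK_1+e_2,
\end{aligned}
\qquad K_3=[K_1,K_2].
\end{align}
The value of the Casimir operator will always be counted among the defining relations. Four essential parameters then remain.

At higher orders, the potentials involve the six Painlev\'e transcendents \cite{Gravel,TW,MSW,MP}. Marquette and Winternitz \cite{MW} conjectured that the nonlinear ordinary differential equations met in this way have the Painlev\'e property at every order. These works concern potentials in the Euclidean plane that separate in Cartesian or polar coordinates, so that the unknown functions depend on one variable. The setting adopted here leads to transcendents in two variables.

\subsection{Superintegrability at one energy level}
Let the metric be $\lambda\,dx\,dy$, where $x$ and $y=\bar x$ are treated as independent complex variables. A Hamiltonian with potential $V$ and magnetic field $B$ gives, at the energy $E$, the operator
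\begin{align}\label{L}
L=-\tfrac{\lambda}{4}(H-E)=\pd_x\pd_y+a\pd_x+b\pd_y+c.
\end{align}
In what follows $L$ is any operator of this form with holomorphic coefficients. Up to gauge transformations $L\mapsto g^{-1}Lg$, it is determined by its Laplace invariants
\begin{align}
h_0=a_x+ab-c=\tfrac{\lambda}{4}(V-E+B),\qquad h_1=b_y+ab-c=\tfrac{\lambda}{4}(V-E-B).
\end{align}
The forms $h_i\,dx\,dy$ do not depend on the choice of the null coordinates. The Laplace sequence $(h_n)_{n\in\mathbb Z}$ is defined by
\begin{align}\label{Toda}
h_{n+1}-2h_n+h_{n-1}=-\pd_x\pd_y\log h_n.
\end{align}
Let $\cD$ be the ring of differential operators. An operator $S$ is a \emph{symmetry} if $LS\in\cD L$, and the symmetries modulo $\cD L$ form an algebra $\cA$. After elimination of the mixed derivatives, a symmetry of order $m\geqslant1$ reads $S=f_S(x)\pd_x^m+g_S(y)\pd_y^m+\cdots$. The operator $L$ will be called \emph{superintegrable} if the following two conditions hold.
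\begin{itemize}
\item It has symmetries $S$, $T$ of the same order $m\geqslant 1$, with $f_Sg_S\not\equiv0$, such that neither
\begin{align}\label{uv}
u(x)=f_T/f_S\qquad\text{nor}\qquad v(y)=g_T/g_S
\end{align}
is constant.
\item No $h_n$ vanishes identically. This excludes the equations solvable by the method of Laplace, such as $\pd_x\pd_y\psi=0$.
\end{itemize}
It is shown in subsection 2.4 that every formally self-adjoint superintegrable Hamiltonian on an analytic Riemannian surface meets both conditions at all but countably many energies.

\subsection{The Painlev\'e property}
The first result is the following.
\begin{theorem}
Let $L$ be superintegrable and take $u$, $v$ as coordinates near a generic point. There is a finite set $\Sigma\subset\C$ such that $h_0$ and $h_1$ extend meromorphically to the universal cover of
\begin{align}
\mathcal X=\{(u,v)\in(\C\setminus\Sigma)^2:\ u\neq v\}.
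\end{align}
Near every point of this cover one has $h_i=-\pd_u\pd_v\log\tau_i$, $i=0,1$, with $\tau_i$ holomorphic. The set $\Sigma$ depends only on the leading coefficients of finitely many symmetries and on their commutation relations.
\end{theorem}
In physical terms, $V-E\pm B=-\Delta\log\tau_{0,1}$, where $\Delta$ is the Laplace-Beltrami operator. The branch points and essential singularities are confined to lines fixed by the symmetry algebra.

\subsection{Racah-Wilson symmetry and the Schlesinger equations}
The Schlesinger equations are the compatibility conditions of the $r\times r$ system
\begin{align}\label{Lax}
\pd_sY=\Big(\frac{A_0}{s}+\frac{A_1}{s-1}+\frac{A_x}{s-x}+\frac{A_y}{s-y}\Big)Y,\qquad
\pd_xY=-\frac{A_x}{s-x}Y,\qquad \pd_yY=-\frac{A_y}{s-y}Y.
\end{align}
Put $A_\infty=-A_0-A_1-A_x-A_y$. For $i=0,1,\infty$, let $\Theta_i$ be a set of $m_i$ complex numbers that are distinct modulo $\mathbb Z$. A solution is said to be of \emph{type} $\Theta$ if
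\begin{itemize}
\item $A_0$, $A_1$ and $A_\infty+1$ are diagonalizable with eigenvalues in $\Theta_0$, $\Theta_1$ and $\Theta_\infty$;
\item $A_x=pq$ and $A_y=p'q'$ have rank one, where $p,p'$ are columns and $q,q'$ are rows;
\item the monodromy is irreducible, and is nontrivial around $x$ and around $y$.
\end{itemize}
The Schlesinger equations allow the normalization $\pd_yq=qA_y/(x-y)$, $\pd_xq'=q'A_x/(y-x)$. Define
\begin{align}\label{LY}
L_Y=\big(\pd_x-\gamma_x/\gamma\big)\pd_y-\gamma\gamma',\qquad \gamma=\frac{qp'}{x-y},\quad\gamma'=\frac{q'p}{y-x}.
\end{align}
Its invariant $h_0=-\operatorname{tr}(A_xA_y)/(x-y)^2$ equals $-\pd_x\pd_y\log\tau$, where $\tau$ is the isomonodromic tau function \cite{JMU}. When all $m_i=2$, the exponents determine a Racah-Wilson algebra $\cR(\Theta)$, described in subsection 5.1.
\begin{theorem}
\emph{(a)} If $1/m_0+1/m_1+1/m_\infty>1$, then $L_Y$ is superintegrable for every solution of type $\Theta$. If all $m_i=2$, the symmetries $S$, $T$ can be taken of second order and satisfy the relations of $\cR(\Theta)$.

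\emph{(b)} Let all $m_i=2$ and suppose that $\cR(\Theta)$ has no nonzero finite-dimensional representation. Let $L$ be superintegrable, with second-order symmetries $S$, $T$ that satisfy the relations of $\cR(\Theta)$ in $\cA$. Then, in the coordinates \eqref{uv}, $L$ is gauge equivalent to $L_Y$ for a solution of type $\Theta$.
\end{theorem}
The inequality in (a) selects the Dynkin diagrams of types $A$, $D$, $E$, and $(2,2,2)$ corresponds to $D_4$. The hypothesis in (b) holds outside a countable union of hypersurfaces of parameters \cite{HB}. For generic couplings and energy, the 3-parameter model is therefore one of the operators $L_Y$. For $r=2$, the Schlesinger equations are the Garnier system in two variables \cite{IKSY}. Its generic solutions thus occur in operators with the same quadratic symmetry algebra as that model.

\subsection{Related methods}
Operators with a \emph{commutative} algebra of symmetries at one energy were introduced by Dubrovin, Krichever and Novikov \cite{DKN}; see \cite{NV} for their Laplace sequences. Their coefficients come from theta functions, and Theorem 1 is a noncommutative counterpart of this fact. For the operators $L_Y$, its conclusion agrees with the theorem of Miwa \cite{Miwa}. The first-order system that leads to \eqref{LY} is familiar from the theory of rank one residues \cite{JMMS}.

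The use of Gevrey estimates and of a local inverse problem to prove meromorphy is due to Domrin \cite{Domrin,DSS}, for equations with a given Lax pair. The Gelfand-Levitan equation and its Fredholm determinant are standard in soliton theory \cite{PS}. Analytic pseudodifferential operators go back to \cite{BK}, and the counting argument of subsection 2.3 comes from the theory of Newton-Okounkov bodies \cite{Kh,KK}. The algebras of subsection 5.1 are of the kind attached to orbifold curves in \cite{Et}.

\subsection{Outline}
In section 2, the symmetry algebra is shown to have quadratic growth and to close on finitely many generators up to denominators. In section 3, these relations are used to continue a one-variable model of the algebra. In section 4, the operator $L$ is reconstructed from this model and Theorem 1 is obtained. Theorem 2 is proved in section 5. Some open questions are mentioned in the conclusion.

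\section{The symmetry algebra}
In this section, an analogue of the relations \eqref{RW} is derived for an arbitrary superintegrable operator. All functions are germs at a base point, which is moved to a nearby generic point whenever convenient.

\subsection{The Laplace basis}
Choose the gauge $a=0$, so that $L=(\pd_x+b)\pd_y-h_0$. Let $\F$ be the field of meromorphic germs and put $\cN=\F[\pd_x,\pd_y]/\F[\pd_x,\pd_y]L$. The classes of order at most $n$ form a space $\cN_n$ of dimension $2n+1$ over $\F$. Set $b_0=b$ and $b_{n-1}=b_n+\pd_x\log h_n$, so that $h_{n+1}=h_n+\pd_yb_n$. Starting from $e_0=1$, the Laplace transformations produce elements $e_n\in\cN$ with
\begin{align}\label{basis}
(\pd_x+b_n)e_n=e_{n+1},\qquad \pd_ye_n=h_ne_{n-1},
\end{align}
and $e_{-n},\dots,e_n$ is a basis of $\cN_n$.

In terms of formal pseudodifferential operators in $x$, one has $L=(\pd_x+b)(\pd_y-M)$ with $M=(\pd_x+b)^{-1}h_0$. Modulo left multiples of $\pd_y-M$, each differential operator $P$ reduces to a unique pseudodifferential operator $P^+$ in $x$, in which $y$ is a parameter. For a symmetry $Z$,
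\begin{align}\label{plus}
(Z^+)_y=[M,Z^+],\qquad (PZ)^+=P^+Z^+.
\end{align}
By \eqref{basis}, $e_n^+$ is monic of order $n$. Hence $P\mapsto P^+$ is injective on $\cN$ and $\cA$ has no zero divisors. By \eqref{plus}, the leading term $f\pd_x^i$ of $Z^+$ is independent of $y$. The integer $i$ and the function $f(x)\xi^i$ will be called the $x$-order and the $x$-symbol of $Z$. The exchange of $x$ and $y$ gives a second reduction $P^-$.

\subsection{Quadratic growth}
Let $\cA_n=\cA\cap\cN_n$. It will be shown that
\begin{align}\label{growth}
\dim_\C\cA_n\leqslant(n+1)(2n+1).
\end{align}
A symmetry $\sum_{|i|\leqslant n}z_ie_i$ is annihilated by $L$ in $\cN$. With $\nabla_i=\pd_x+b-b_i$ and $z_i=0$ for $|i|>n$, this condition reads
\begin{align}\label{det}
\pd_yz_{i-1}+(\nabla_i\pd_y+h_i-h_0)z_i+h_{i+1}\nabla_{i+1}z_{i+1}=0,\qquad i\in\mathbb Z.
\end{align}
Take a point $(x_0,y_0)$ where the coefficients that occur are holomorphic and the $h_i$ are nonzero. If all the $z_i$ vanish on the line $y=y_0$, descending induction on $i$ shows that they vanish identically. Now give $\pd_y^lz_i$ the weight $l+i$. Upon solving \eqref{det} for $\pd_xz_{i+1}$, ascending induction on $i$ shows that $\pd_x\pd_y^lz_i$ is a linear combination of the $\pd_y^{l'}z_{i'}$ of weight at most $l+i$. The $(n+1)(2n+1)$ functions of weight at most $n$ therefore obey a closed linear system in $x$ on the line $y=y_0$. This gives \eqref{growth}.

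\subsection{Closure up to denominators}
A polynomial in given symmetries will be called \emph{exact} if its $x$-order equals the largest $x$-order of its monomials. The following property will be established.

\smallskip
\emph{There are symmetries $X_1,\dots,X_N$, among which is $T$, such that every nonzero $Z\in\cA$ satisfies $ZP=Q$ for some nonzero exact polynomials $P$, $Q$ in the $X_i$.}
\smallskip

For $Z$ with $x$-symbol $f\xi^i$, let $\nu(Z)=(i,\operatorname{ord}_{x_0}f)\in\mathbb Z^2$. The map $\nu$ is additive on products, and on a space of dimension $d$ it takes exactly $d$ values. Put $\Gamma_n=\nu(\cA_n\setminus0)$, so that $0\in\Gamma_n$ and $\Gamma_n+\Gamma_k\subset\Gamma_{n+k}$. These sets generate a lattice $\Lambda$ of rank two, since $\nu$ takes two values of the form $(m,j)$ on the span of $S$ and $T$. Normalize areas so that $\Lambda$ has covolume one.

Let $\Delta_k$ be the convex hull of $\Gamma_k/k$. For $k$ large, $\Gamma_k$ generates $\Lambda$. A theorem of Khovanskii \cite{Kh} then states that the $n$-fold sum $\Gamma_k+\dots+\Gamma_k$ has $(nk)^2\operatorname{area}\Delta_k+o(n^2)$ elements. Thus $\operatorname{area}\Delta_k\leqslant2$ by \eqref{growth}. Since $\Delta_k\subset\Delta_{kl}$, the union of the $\Delta_k$ is a convex set of area $\alpha\in(0,2]$. It is therefore bounded, and a count of its lattice points gives $\dim\cA_n\leqslant\alpha n^2+o(n^2)$.

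Fix a large $k$ with $\operatorname{area}\Delta_k>\alpha/2$. Take for the $X_i$ the operator $T$ and elements of $\cA_k$ that realize all the values in $\Gamma_k$. For each element of the $n$-fold sum of $\Gamma_k$, choose one monomial in $\cA_{nk}$ with that value, and let $G_n$ be their span. The nonzero elements of $G_n$ are exact. If $Z\in\cA_d$, both $ZG_n$ and $G_n$ lie in $\cA_{nk+d}$, and $2\dim G_n>\dim\cA_{nk+d}$ for large $n$. The two spaces thus have a nonzero common element, as required.

In particular, one has the commutation relations
\begin{align}\label{closure}
[S,X_i]\,P_i=Q_i,\qquad i=1,\dots,N,
\end{align}
with $P_i$, $Q_i$ exact. If the commutator vanishes, one takes $P_i=1$ and $Q_i=0$.

\subsection{Superintegrable Hamiltonians}
Let $H$ be a formally self-adjoint superintegrable Hamiltonian on a Riemannian surface, all coefficients being analytic. Induction on \eqref{Toda} shows that $h_n$ is a rational function of $E$ equal to $-\lambda E/4+O(1)$ at infinity. The Laplace sequence is thus infinite for all but countably many $E$.

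An integral $Z$ of order $n$ can be written as $Z=Z_0(E)+Q(E)(H-E)$, where $Z_0$ has no mixed derivatives and has degree at most $n/2$ in $E$. The map $Z\mapsto Z_0$ is injective, and a $Z_0$ of order zero is independent of $x,y$. Suppose that for every $m\geqslant1$ the pairs $(f,g)$ of leading coefficients of the $Z_0$ of order $m$ spanned at most two dimensions over $\C(E)$. The integrals of order at most $n$ would then span at most $(2n+1)(n/2+1)$ dimensions over $\C$, whereas the monomials $H^iX^jY^k$ give cubic growth. Hence, for some $m$, the $f$ or the $g$ span at least two dimensions over $\C(E)$.

From $[H,Q](H-E)=-[H,Z_0]$, the order of $[H,Q]$ is at most $m-1$. For real $E$, the adjoint $Z^*$ therefore reduces to $Z_0^*$ up to terms of lower order, and its leading coefficients are $\pm(\bar g,\bar f)$. It follows that both the $f$ and the $g$ span at least two dimensions. Two generic linear combinations $S$, $T$ then have nonconstant ratios \eqref{uv} for all but finitely many $E$.

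\section{The one-variable model}
In this section, the symmetries are conjugated to pseudodifferential operators in $x$ alone. The relations \eqref{closure} are then used to continue these operators without any knowledge of the continuation of $L$.

\subsection{Analytic pseudodifferential operators}
Write $\pd=\pd_x$. The \emph{kernel} of $P=\sum_jp_j(x)\pd^j$ is the series
\begin{align*}
\kr P(x,s)=\sum_{j\geqslant0}p_{-j-1}(x)\frac{(x-s)^j}{j!}.
\end{align*}
The operator is \emph{analytic} if this series converges near the diagonal, that is if $|p_{-j}|\leqslant C^{j+1}j!$ locally. It then acts on germs at $0$ by
\begin{align*}
\mathbf Pg=\sum_{j\geqslant0}p_jg^{(j)}+\int_0^x\kr P(x,s)g(s)\,ds.
\end{align*}
The transpose $P^t$ has the kernel $-\kr P(s,x)$. Integral operators compose by $\int_s^x\kr P(x,t)\kr Q(t,s)\,dt$, and splitting this integral at $0$ leads to the general formula
\begin{align}\label{product}
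\kr{PQ}=\mathbf P_x\kr Q+\mathbf Q^t_s\kr P,
\end{align}
where the subscripts indicate the variable acted upon. If $Q$ has order at most zero, the action of $PQ$ is $\mathbf{PQ}$. For a disc $D$, the operators with coefficients holomorphic on $D$ and kernel holomorphic on $D\times D$ form a ring $\Psi(D)$. An element whose leading coefficient has no zero is invertible in $\Psi(D)$ by the Neumann series.

\subsection{Differential equations for operators}
Let $U'=[\pd,U]$, $\sigma(U)=\pd U\pd^{-1}=U+U'\pd^{-1}$ and $\Pi=1+\sigma+\dots+\sigma^{m-1}$. Consider a system
\begin{align}\label{ODE}
U'=\Phi(U)
\end{align}
for a vector $U=\sum_{l\geqslant0}U_l(x)\pd^{-l}$. Here $\Phi$ is built from the components of $U$ and from given analytic operators of order at most zero by sums, products, inverses, $\sigma^{\pm1}$ and $\Pi^{-1}$. Each $U_l$ obeys an ordinary differential system involving the preceding ones, so a formal solution is determined by $U(0)$.

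\smallskip
\emph{Suppose that, near the disc $|x|\leqslant R$, the given operators are analytic, $U_0$ is a holomorphic solution of the leading part of \eqref{ODE}, and the leading coefficients of the inverted expressions have no zero. If $|U_l(0)|\leqslant C^{l+1}l!$, then the formal solution is analytic on $|x|<R$.}
\smallskip

For $r\leqslant R$ and $\theta>0$, put
\begin{align*}
|g|_{l,r}=\sup_{|x|<r}|g(x)|(r-|x|)^l,\qquad \|U\|_r=\sum_l\frac{\theta^l}{l!}|U_l|_{l,r}.
\end{align*}
Cauchy's inequality gives $|g'|_{l+1,r}\leqslant e(l+1)|g|_{l,r}$. The coefficient of $\pd^{-l-k-j}$ in $UV$ receives the term $\pm\binom{l+j-1}{j}U_lV_k^{(j)}$, and $\binom{l+j-1}{j}\leqslant\binom{l+k+j}{l}$. It follows that
\begin{align}\label{norms}
\|UV\|_r\leqslant\frac{\|U\|_r\|V\|_r}{1-e\theta},\qquad\|\sigma U-U\|_r\leqslant e\theta\|U\|_r,\qquad\Big\|\int_0^xU\Big\|_r\leqslant\int_0^r\|U\|_{r'}\,dr'.
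\end{align}
For the last inequality, $U_l$ is estimated at a point of modulus $t$ on $[0,x]$ with $r'=t+r-|x|$.

The part of negative order of a given analytic operator has a norm that tends to zero with $\theta$. By \eqref{norms} and induction on the expression, inverses being expanded in Neumann series, two facts follow. First, $\|\Phi(U_0)-U_0'\|_R\to0$ as $\theta\to0$. Second, $\Phi$ has a Lipschitz constant $\kappa$ on a ball $\|U-U_0\|_r\leqslant\epsilon$, with $\kappa$ and $\epsilon$ independent of $r$ and of small $\theta$. Start the Picard iteration $U\mapsto U(0)+\int_0^x\Phi(U)$ at $U_0$, with the prescribed value $U(0)$. The first increment has a norm $\delta$ that tends to zero with $\theta$, and the following ones have norms at most $\delta(\kappa r)^n/n!$. For $\delta e^{\kappa R}<\epsilon$, the iteration converges to a solution of finite norm, which is analytic.

\subsection{Construction and continuation of the model}
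Choose the null coordinates so that $f_S=g_S=1$, with a generic base point at the origin. The operator $M$ has the kernel
\begin{align}\label{Mker}
\kr M=\varphi(x)\chi(s),\qquad\varphi=\exp\Big(-\int_0^xb\,dx\Big),\quad\chi=h_0/\varphi,
\end{align}
so that every $P^+$ is analytic. Write $S^+=\pd^m+S_1$. The equation $S^+W=W\pd^m$ is equivalent to
\begin{align*}
W'=-\Pi^{-1}\big(S_1\pd^{1-m}\sigma^{m-1}(W)\big).
\end{align*}
By subsection 3.2, it has an invertible analytic solution of order zero at $y=0$. Extend it in $y$ by $W_y=MW$, which is a linear equation in the Banach algebra of operators of order at most zero with bounded leading coefficient and kernel on a small disc. By \eqref{plus}, the operators $\widehat Z=W^{-1}Z^+W$ do not depend on $y$, and $\widehat S=\pd^m$. They form the \emph{model} of $\cA$.

Let $d_i$ be the $x$-order of $X_i$ and put $U^i=\widehat X_i\pd^{-d_i}$. Let $p_i$ be the $x$-order of $P_i$ and $n_i=m+d_i-1$. Since $P_i$ and $Q_i$ are exact, $\widehat P_i\pd^{-p_i}$ and $\widehat Q_i\pd^{-p_i-n_i}$ are polynomials in $\pd^{-1}$ and the $\sigma^j(U^k)$, and the first has a nonzero term of order zero. As $[\pd^m,\widehat X_i]=\Pi\big((U^i)'\big)\pd^{n_i}$, the relations \eqref{closure} become
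\begin{align}\label{modelODE}
(U^i)'=\Pi^{-1}\Big(\widehat Q_i\pd^{-p_i-n_i}\;\sigma^{n_i}\big(\widehat P_i\pd^{-p_i}\big)^{-1}\Big),
\end{align}
a system of the form \eqref{ODE}.

If $Z$ has the $x$-symbol $f\xi^i$, then $\xi^m$, $u\xi^m$ and $f\xi^i$ are algebraically dependent, for otherwise the monomials in $S$, $T$, $Z$ would violate \eqref{growth}. Thus $f$ is an algebraic function of $u$. This applies to the $X_i$, to the $P_i$, and to $[S,T]$, whose leading coefficient is $m\,du/dx$. Let $\Sigma$ contain the finitely many values of $u$ at which some branch of one of these functions has a zero, a pole or a branch point. Then $x$ is a local coordinate everywhere on the universal cover of $\C\setminus\Sigma$, and subsection 3.2 applies to \eqref{modelODE} along any chain of discs.

It has thus been shown that \emph{$\widehat T=u\pd^m+\cdots$ continues as an analytic operator to the universal cover of $\C\setminus\Sigma$.} After enlarging $\Sigma$, the same holds for the model in the variable $y$. This is the set $\Sigma$ of Theorem 1.

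\section{Reconstruction of the operator and the Painlev\'e property}
In this section, it is shown that $L$ extends meromorphically over a distance that depends only on the two models. Theorem 1 then follows by repeating this step.

Write $\equiv$ for equality modulo operators of the form $Q\pd_y$. An invertible analytic operator $W$ in $x$, of any order and holomorphic in $y$, will be called a \emph{dressing} if
\begin{align}\label{dressing}
L=\widetilde W\pd_yW^{-1},\qquad SW\equiv W\pd^m,\qquad TW\equiv W\widehat T,
\end{align}
where $\widetilde W=(\pd+b)W$. The operator of subsection 3.3 is a dressing, and the notion is compatible with gauge transformations.

Suppose that $L$, $S$, $T$ and a dressing are given on an arbitrarily small neighbourhood of a point, taken as the origin. Let $D=\{|s|<R\}$ be a disc such that, for small $y$,
\begin{align}\label{disc}
\widehat T\in\Psi(D),\qquad z(s):=\big(u(s)-u(0)\big)\big(u(s)-v(y)\big)\neq0\quad\text{for }s\in D\setminus0.
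\end{align}

\subsection{Continuation of the kernels}
For $P\in\cD$, let $P_W$ be the operator in $x$ with $PW\equiv P_W$. Then $(PL)_W=0$, $(PS)_W=P_W\pd^m$ and $(PT)_W=P_W\widehat T$. Fix a small $y$.

\smallskip
\emph{For every $P\in\cD$, the function $\kr{P_W}(0,s)$ extends holomorphically to $D$.}
\smallskip

Let $\mathfrak m$ be the ideal of the point $(0,y)$. The symmetries act from the right on $\cD/(\mathfrak m\cD+\cD L)$, whose associated graded space is $\C[\xi,\eta]/(\xi\eta)$. On the latter, $S$ acts by $\xi^m+\eta^m$ and $T$ by $u(0)\xi^m+v(y)\eta^m$. Let $E_\alpha$ run over $1$, $\pd_x^i$, $\pd_y^i$ with $i\leqslant m$, and let $d_\alpha$ be its order. Every class of order at most $n$ is a combination of the $E_\beta S^k$ with $d_\beta+km\leqslant n$. The symbol of $Z=(T-u(0)S)(T-v(y)S)$ acts by zero. Hence
\begin{align}\label{rel}
E_\alpha Z=\sum c_{\alpha\beta k}E_\beta S^k,\qquad d_\beta+km\leqslant d_\alpha+2m-1,
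\end{align}
modulo $\mathfrak m\cD+\cD L$.

Let $\omega$ be the order of $W$. The operator $R_\alpha=(E_\alpha)_W\pd^{-d_\alpha-\omega-1}$ has negative order; put $g_\alpha(s)=\kr{R_\alpha}(0,s)$. With all coefficients evaluated at $x=0$, \eqref{rel} gives
\begin{align*}
R_\alpha\,\big(\pd^{d_\alpha+\omega+1}\widehat Z\,\pd^{-d_\alpha-\omega-1-2m}\big)=\sum c_{\alpha\beta k}R_\beta\,\pd^{d_\beta+km-d_\alpha-2m}.
\end{align*}
The operator in parentheses belongs to $\Psi(D)$ and has order zero and leading coefficient $z$. All the exponents on the right are negative. Upon taking kernels, one finds
\begin{align}\label{Volterra}
z(s)g_\alpha(s)=\sum_\beta\int_0^sg_\beta(t)B_{\alpha\beta}(t,s)\,dt,
\end{align}
with $B_{\alpha\beta}$ holomorphic on $D\times D$. In any open half of $D$, split the integral at a point close to $0$. Then \eqref{Volterra} is a Volterra system of the second kind, which has a unique holomorphic solution on that half-disc. The $g_\alpha$ therefore extend to $D$. Every $\kr{P_W}(0,s)$ is a linear combination of their derivatives, and the assertion follows.

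The same argument applies to the transposed operator. Write $LT=\widetilde TL$, so that $\widetilde T$ has the same principal symbol as $T$ and $\widetilde T^t$ is a symmetry of $L^t$. From $W^{-1}TW=\widehat T+Q\pd_y$ one obtains $\widetilde W^{-1}\widetilde T\widetilde W=\widehat T+\pd_yQ$, and similarly for $S$. Hence $W^\vee=(\widetilde W^t)^{-1}$ is a dressing for $L^t$, $(-1)^m\widetilde S^t$ and $(-1)^m\widetilde T^t$, with the model $(-1)^m\widehat T^t$. Moreover $(W^{-1})^t=(b-\pd)W^\vee$. With $G=\kr W$ and $\overline G=\kr{W^{-1}}$, it has thus been shown that
\begin{align}\label{cross}
\pd_t^jG(t,s)\big|_{t=0}\quad\text{and}\quad\pd_s^j\overline G(t,s)\big|_{s=0}\quad\text{extend to $D$ for all $j\geqslant0$.}
\end{align}

\subsection{The Gelfand-Levitan equation}
Let $W$ now have order zero and choose the gauge in which its leading coefficient is $1$. Then $a=0$ and $W_y=MW$. Define $F=-\mathbf W^{-1}G$, that is
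\begin{align}\label{GL}
G(x,s)+F(x,s)+\int_0^xG(x,t)F(t,s)\,dt=0.
\end{align}
The identity $W^{-1}W=1$ yields the two expressions
\begin{align*}
F(t,s)=-G(t,s)-\int_0^t\overline G(t,r)G(r,s)\,dr=\overline G(t,s)-\int_0^s\overline G(t,r)G(r,s)\,dr.
\end{align*}
By \eqref{cross}, all the functions $\pd_t^jF(0,s)$ and $\pd_s^jF(t,0)$ extend to $D$.

Say that a kernel has finite rank if it is a finite sum of products of a function of $(x,y)$ and a function of $(s,y)$. By \eqref{product}, the operators with such kernels form a ring. This ring is stable under differentiation in $y$ and contains $M$, hence it contains $S^+$. Formula \eqref{product} applied to $S^+W=W\pd^m$ now shows that $\mathbf S^+G-(-\pd_s)^mG$ has finite rank. Furthermore, $\mathbf S^+\mathbf W$ is the action of $W\pd^m$, which differs from $\mathbf W\pd^m$ by finitely many boundary terms at $0$. Upon substituting $G=-\mathbf WF$ and applying $\mathbf W^{-1}$, one obtains for fixed $y$
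\begin{align}\label{finite}
\big(\pd_t^m-(-\pd_s)^m\big)F(t,s)=\sum_{i=1}^k\alpha_i(t)\beta_i(s).
\end{align}
Take $k$ minimal. The $\alpha_i$ are then combinations of the $s$-derivatives of the left side at $s=0$, and the $\beta_i$ of its $t$-derivatives at $t=0$. They thus extend to $D$.

For $F_{jl}=\pd_t^j\pd_s^lF(0,0)$ and any $r<R$, it follows that $F_{j+m,l}=(-1)^mF_{j,l+m}+O(j!\,l!\,r^{-j-l})$. Iterating until the first index is less than $m$, one finds
\begin{align}
|F_{jl}|\leqslant C(j+l+1)!\,r^{-j-l}.
\end{align}
Hence $F$ is holomorphic for $|t|,|s|<R/2$. By the lemma of Hartogs, it is jointly holomorphic in $t$, $s$ and small $y$.

Let $\tau_0(x,y)$ be the Fredholm determinant of $1+F$ on the segment $[0,x]$. It is holomorphic for $|x|<R/2$. By Fredholm's formulas for the solution of \eqref{GL}, $\tau_0G$ is holomorphic for $|x|,|s|<R/2$ and $G(x,x)=-\pd_x\log\tau_0$. The coefficient of $\pd^{-1}$ in $W_y=MW$ then gives
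\begin{align}
h_0=\pd_yG(x,x)=-\pd_x\pd_y\log\tau_0.
\end{align}
Next, \eqref{product} and \eqref{Mker} give $G_y=\mathbf MG+\varphi(x)(\mathbf W^t\chi)(s)$, while $G=-\mathbf WF$ gives $G_y=\mathbf MG-\mathbf WF_y$. At $s=0$ one thus has
\begin{align*}
h_0(0,y)\,\varphi=-\mathbf WF_y(\cdot,0).
\end{align*}
If $h_0(0,0)\neq0$, the function $\tau_1=\tau_0\varphi$ is therefore holomorphic for $|x|<R/2$, and
\begin{align}
h_1=h_0+b_y=-\pd_x\pd_y\log\tau_1.
\end{align}
Note that $\tau_0=\tau_1=1$ for $x=0$.

\subsection{Continuation along paths}
Call a germ $(h_0,h_1)$ at a point of the universal cover of $\mathcal X$ \emph{regular} if $h_0h_1\neq0$ there and if it comes from holomorphic $L$, $S$, $T$ that have dressings of order zero, in $x$ and in $y$, for the two continued models. The initial germ is regular at a generic point. On a compact part of the cover, \eqref{disc} and its analogue in $y$ hold with a uniform $R$, because $u\neq v$ and because $u$, $v$ are local coordinates.

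Start from a regular germ at the origin and let $D'=\{|x|<R/2\}$. Subsection 4.2 gives $\tau_0$, $\tau_1$ for $x\in D'$ and small $y$. Let $\mathcal Z\subset D'$ be the discrete set of the zeros of $\tau_0$, $\tau_1$, $h_0$, $h_1$ on the line $y=0$. Regularity persists along any path in $D'\setminus\mathcal Z$, for the following reasons.
\begin{itemize}
\item $L$ continues because $b=-\varphi_x/\varphi$, and $W$ continues because $G$ does.
\item The dressing $W^-$ in $y$ continues as a solution of the linear equation $W^-_x=(\pd_y^{-1}h_1-b)W^-$.
\item If $T=\sum_{i\geqslant0}p_i\pd_x^i+\sum_{j\geqslant1}q_j\pd_y^j$, the first sum is the differential part of $T^+=W\widehat TW^{-1}$ and the second is the part of positive order of $T^-$. Thus $T$ continues, and so does $S$.
\end{itemize}
The identities between these operators persist by analyticity.

Now apply subsection 4.2 in the variable $y$ at all these points. This gives functions $\tau_i^-(x,y)$, equal to $1$ for $y=0$, that are holomorphic for $|y|<R/2$ and $x$ in the universal cover of $D'\setminus\mathcal Z$. Near the origin, $\log\tau_i$ and $\log\tau_i^-$ have the same mixed derivative, whence
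\begin{align}\label{glue}
\tau_i(x,y)\,\tau_i^-(0,y)=\tau_i^-(x,y)\,\tau_i(x,0).
\end{align}
Expand \eqref{glue} in powers of $y$. The left side shows that the coefficients are holomorphic on $D'$. The right side shows that the series converges locally uniformly for $|y|<R/2$ and $x\in D'\setminus\mathcal Z$. By the maximum principle, it converges on the whole bidisc $|x|,|y|<R/2$.

The germs $h_i$ therefore extend to this bidisc as $-\pd_x\pd_y\log$ of holomorphic functions. By the above argument in the variable $y$, they are regular at a dense set of its points. Since $R$ is uniform on compact sets, any path is covered in finitely many such steps. The monodromy theorem completes the proof of Theorem 1.

\section{The Racah-Wilson algebra and the Schlesinger equations}
In this section, the symmetries of $L_Y$ are obtained from ordinary differential operators in the variable $s$. The construction is then reversed for the Racah-Wilson algebra.

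\subsection{Algebras of ordinary differential operators}
Let $t$ be the local coordinate $s$, $s-1$ or $1/s$ at the point $i=0,1,\infty$, and put $\vartheta=t\pd_t$. Define $\cR=\cR(\Theta)$ as the algebra of the operators with coefficients in $\C[s,s^{-1},(s-1)^{-1}]$ that preserve $t^\theta\C[[t]]$ for all $\theta\in\Theta_i$ and all $i$.

A term $t^{-l}p(\vartheta)$ is allowed precisely when $p$ vanishes at $\theta,\dots,\theta+l-1$ for all $\theta\in\Theta_i$. In order $n$, this is possible precisely when $lm_i\leqslant n$. The local symbols of order $n$ are thus the sections of a line bundle on the sphere of degree
\begin{align*}
\sum_i\lfloor n/m_i\rfloor-n\;\geqslant\;(n+1)\Big(\sum_i\frac1{m_i}-1\Big)-2.
\end{align*}
If $\sum1/m_i>1$, these degrees are at least $-1$ and tend to infinity. The first cohomology groups vanish, so every global symbol comes from an element of $\cR$. In particular $\cR$ contains two operators of the same order whose symbols have a nonconstant ratio.

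When all $m_i=2$, the degrees show that the symbols are generated by
\begin{align}\label{symbols}
k_1=s(s-1)\zeta^2,\quad k_2=s\,k_1,\quad k_3=\{k_1,k_2\}=2s^2(s-1)^2\zeta^3,\qquad k_3^2=4k_1k_2(k_2-k_1),
\end{align}
where $\zeta$ is the symbol of $\pd_s$ and the braces denote the Poisson bracket. After conjugation by powers of $s$ and $s-1$, one may take $\Theta_0=\{0,-\mu_0\}$, $\Theta_1=\{0,-\mu_1\}$ and $\Theta_\infty=\{\theta,\theta'\}$. Then $\cR$ is generated by
\begin{align}
\begin{aligned}
K_1&=s(s-1)\pd_s^2+\big((\mu_0+\mu_1+2)s-\mu_0-1\big)\pd_s,\\
K_2&=sK_1+(\theta+\theta'-\mu_0-\mu_1-1)\,s(s-1)\pd_s+\theta\theta's.
\end{aligned}
\end{align}
These are the hypergeometric operator and its tridiagonalization. It is shown in \cite{GIVZ} that they satisfy \eqref{RW}, with four free parameters corresponding to those of the Wilson polynomials. The monomials $K_1^iK_2^jK_3^l$ with $l\leqslant1$ span the abstract algebra and are independent in $\cR$. Hence $\cR$ is the Racah-Wilson algebra. Note that its relations are unchanged when all products of $K_1$, $K_2$ are reversed.

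\subsection{From Schlesinger systems to superintegrable operators}
Take a solution of type $\Theta$ and consider rows $wY$ with $w$ rational in $s$. Scalars are now functions of $x,y$. A direct computation with \eqref{Lax} gives
\begin{align}\label{Dirac}
\pd_y\psi=\gamma\psi',\qquad\pd_x\psi'=\gamma'\psi,\qquad\text{where}\quad\psi=\frac{qY}{s-x},\quad\psi'=\frac{q'Y}{s-y}.
\end{align}
Let $\Lambda_0$ be the module of the germs $wY$ with $w$ holomorphic at $s=x$, and put $\Lambda_j=\sum_{i\leqslant j}\pd_s^i\Lambda_0$. These modules are preserved by $\pd_s+\pd_x$ and by $\pd_y$. Since $A_x=pq$, the quotient $\Lambda_j/\Lambda_{j-1}$ is spanned by $\pd_s^{j-1}\psi$, or equally by $\pd_x^{j-1}\psi$. It is nonzero, because a finitely generated module stable under $\pd_s$ consists of single-valued functions. Modules $\Lambda'_j$ with the same properties are defined at $s=y$.

No nonzero row $e=wY$ satisfies $\pd_ye=ce$ with a scalar $c$. Indeed, all the $\pd_s^ke$ would then lie in one $\Lambda_j'$, and $e$ would be single-valued around $y$. The row $w$ would thus annihilate a nonzero solution of the system, and by irreducibility all of them. The same holds for $\pd_x$. It follows that $\gamma\not\equiv0$, so that $L_Y$ is defined and $L_Y\psi=0$. By induction along \eqref{basis}, it also follows that the Laplace sequence of $L_Y$ is infinite. Moreover, the rows $\psi$, $\pd_x^i\psi$, $\pd_y^i\psi$ ($i\geqslant1$) are linearly independent, so the annihilator of $\psi$ in $\cD$ is $\cD L_Y$.

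Let $P=f(s)\pd_s^n+\cdots$ belong to $\cR$. The conditions on the exponents imply that $P\psi=wY$ with $w$ regular at $0$ and $1$ and zero at $\infty$. Furthermore $P\psi\in\Lambda_{n+1}\cap\Lambda'_n$. After subtraction of a combination of the $\pd_x^i\psi$ and $\pd_y^i\psi$ with $i\leqslant n$, the row $w$ has no pole and vanishes at $\infty$, so it is zero. Hence
\begin{align}\label{bispectral}
P\psi=S_P\psi,\qquad S_P=(-1)^n\big(f(x)\pd_x^n+f(y)\pd_y^n\big)+\cdots.
\end{align}
Since $L_YS_P\psi=PL_Y\psi=0$, the operator $S_P$ is a symmetry, and $P\mapsto S_P$ is an anti-homomorphism from $\cR$ to $\cA$. In view of subsection 5.1, this proves Theorem 2(a).

\subsection{From Racah-Wilson symmetry to Schlesinger systems}
Let the hypotheses of Theorem 2(b) hold and take $x=u$, $y=v$. The cubic relation in \eqref{symbols} gives $f_S=x(x-1)$ and $g_S=y(y-1)$. Let $K_1$, $K_2$ act on $\cN$ by right multiplication by $S$, $T$. This defines an action of $\cR$ that commutes with $\F[\pd_x,\pd_y]$. A space with these two commuting actions will be called a bimodule.

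A bimodule of finite dimension over $\F$ is zero, since its horizontal sections at a generic point form a representation of $\cR$. By \eqref{basis}, every nonzero $\F[\pd_x,\pd_y]$-submodule of $\cN$ has finite codimension. Hence \emph{the bimodule $\cN$ is simple}.

\paragraph{The linear system.} Put
\begin{align}
\cV=\F(s)[\pd_s]\otimes_{\F\otimes\cR}\cN.
\end{align}
This module encodes the equations $L\psi=0$, $S\psi=K_1\psi$, $T\psi=K_2\psi$. It must first be shown that $\cV\neq0$.

Let $Q$ be an operator with coefficients in $\C[s,s^{-1},(s-1)^{-1}]$. The requirement $QP\in\cR$ imposes $O(n)$ linear conditions on the $P\in\cR$ of order at most $n$, whose dimension grows quadratically. Thus $Q$ lies in the skew field of fractions of the Noetherian domain $\cR$. The embedding $P\mapsto S_P^+$ extends to this field, which therefore acts by right multiplication on the pseudodifferential operators over $\F$, compatibly with the map $e\mapsto e^+$.

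The element $s$ acts through an operator $x+c\,\pd_x^{-1}+\cdots$. Hence $s-x$ sends $\pd_x^n+\cdots$ to $(n+c)\pd_x^{n-1}+\cdots$, while the polynomials prime to $s-x$ preserve the order. For $n$ sufficiently negative, no nonzero element of $\F[s]$ annihilates $e_n^+$. It follows that $\cV\neq0$.

Let $\cE_n\subset\cV$ be obtained by applying to $e_0$ the operators of order at most $n$ in $\pd_x,\pd_y,\pd_s$ with coefficients in $\F[s,s^{-1},(s-1)^{-1}]$. In the associated graded module one has
\begin{align}\label{char}
\xi\eta=0,\qquad k_i(x,\xi)+k_i(y,\eta)=k_i(s,-\zeta),\quad i=1,2,3.
\end{align}
These homogeneous equations define two reduced points: $s=x$, $\xi=-\zeta$, $\eta=0$, and $s=y$, $\eta=-\zeta$, $\xi=0$. For large $n$, the quotient $\cE_n/\cE_{n-1}$ is thus spanned over $\F$ by $\xi^n$ and $\eta^n$, which are supported at $s=x$ and $s=y$, and $\pd_s$ maps it bijectively onto the next quotient. In particular $\cV$ has finite dimension over $\F(s)$.

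Replace $\cV$ by a nonzero quotient of least dimension $r$, the base point being allowed to move. The description of the $\cE_n$ remains valid, and $\cN$ embeds in $\cV$ by simplicity.

\paragraph{The points $0$, $1$, $\infty$.} At each of these points, $\cV$ has a basis of formal solutions with values in spaces $e^{\phi}t^\mu\overline\F((t^{1/k}))[\log t]$, where $\phi$ has a pole of order $\kappa\geqslant0$ \cite{vdPS}. Consider the values of such a solution on $\cN$ modulo $\mathcal G=\sum_{\theta\in\Theta_i}t^\theta\overline\F[[t]]$. An element of $\cR$ of order $n$ raises the order of the pole by at most $n(\kappa+\frac12)$. The most singular term of $Z=(K_2-xK_1)(K_2-yK_1)$ is a nonzero multiple of
\begin{align*}
t^{-2}\prod_{\theta\in\Theta_i}(\vartheta-\theta)(\vartheta-\theta-1).
\end{align*}
As the four roots are simple, this term is injective on leading terms modulo $\mathcal G$. Hence $Z$ raises the order of the pole of a nonzero class by exactly $4(\kappa+\frac12)$.

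On the other hand, the symbol of $Z$ vanishes on $\cN$, so that $Z\cN_n\subset\cN_{n+3}$. Moreover, $\cN_n$ is spanned by the images of $\cN_2$ under the $K_1^j$ with $2j\leqslant n$. For $e\in\cN$, the pole of $Z^le$ thus has order at most $3l(\kappa+\frac12)+O(1)$. The two estimates are incompatible unless all the values lie in $\mathcal G$.

It follows that $\cV$ has a regular singularity without logarithms, and that $\cN$ lies in the lattice on which $\vartheta$ has a diagonalizable residue with eigenvalues in $\Theta_i$. This lattice is formally generated by eigenvectors of $\vartheta$, so it is preserved by $\cR$, $\pd_x$ and $\pd_y$. With these three lattices, the $\cE_n$ become vector bundles on the projective line over $\F$, and $\cN_n\subset H^0(\cE_n)$.

\paragraph{The points $x$ and $y$.} Since $\dim\cN_n=2n+1$, both $\xi^n$ and $\eta^n$ are nonzero in $\cE_n/\cE_{n-1}$ for large $n$. Let $\Lambda_n$ now denote the stalk of $\cE_n$ at $s=x$. There is no lattice $\Lambda$ at $s=x$ that is stable under $\pd_s$. Indeed, it would be formally generated by horizontal sections, and $\cN\to\cV/\Lambda$ would be a nonzero map of bimodules. The image of $\cN_n$ would have dimension at most $n+O(1)$, contrary to simplicity.

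The formula $\Lambda_{j-1}=\{w\in\Lambda_j:\pd_sw\in\Lambda_j\}$ therefore extends the chain to all $j\in\mathbb Z$, with one-dimensional quotients and $\Lambda_{j+1}=\Lambda_j+\pd_s\Lambda_j$. By \eqref{char}, $\Lambda_j$ is preserved by $\pd_s+\pd_x$ and by $\pd_y$ for large $j$, hence for all $j$. The same construction at $s=y$ gives lattices $\Lambda'_l$. Let $\cE_{j,l}$ be the bundle with the stalks $\Lambda_j$ and $\Lambda'_l$ that coincides elsewhere with $\cE_n$ for large $n$.

\paragraph{The Fuchsian form.} Let $\cE_\infty$ be the union of the $\cE_n$. Both $H^0(\cE_\infty)/\cN$ and $H^1(\cE_\infty)$ are finite-dimensional bimodules, so they vanish. For large $n$ one thus has $H^0(\cE_n)=\cN_n$ and $H^1(\cE_n)=0$. The Euler characteristic of $\cE_{j,l}$ is consequently $j+l+1$.

The operator $K_1^k$ raises the order in $\cN$ by exactly $2k$ and maps $\cE_{j,l}$ into $\cE_{j+2k,l+2k}$. Taking $k$ large, one sees that the sections of $\cE_{0,0}$ have order zero, so that $H^0(\cE_{0,0})=\F e_0$. Since the symbol of $K_1^ke_0$ contains $\xi^{2k}$, one also has $H^0(\cE_{-1,0})=0$. A bundle without cohomology is a sum of line bundles of degree $-1$. Hence $\cE_{-1,0}(\infty)$ is trivial.

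Let $Y$ be the column formed by a basis of its sections. By the properties of the lattices, $\pd_sY$ has the form \eqref{Lax}, with the required exponents and with $A_x$, $A_y$ of rank one. The other two equations of \eqref{Lax} hold up to matrices independent of $s$. These form a flat connection, as is seen at $s=\infty$, and are removed by a change of basis. The monodromy around $x$ and $y$ is nontrivial because there is no stable lattice. It is irreducible, since an invariant subspace of solutions of this Fuchsian system would define a smaller quotient of $\cV$. One has thus obtained a solution of type $\Theta$.

Finally, $\psi=qY/(s-x)$ is a nonzero section of $\cE_{0,0}$, so it is a multiple of $e_0$. After the corresponding gauge transformation, $L-L_Y$ is an operator of order at most one that annihilates $e_0$, and it is therefore zero. This proves Theorem 2(b).

\section{Conclusion}
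In this paper, it has been shown that two independent symmetries at a single energy force a two-dimensional Schr\"odinger operator with an infinite Laplace sequence to have the Painlev\'e property. Its invariants have only poles on the cover of a configuration space of two points, and these poles are the zeros of tau functions. It has also been shown that, for generic parameters, second-order Racah-Wilson symmetry characterizes the Schlesinger systems of type $D_4$. The algebra behind the 3-parameter model on the 2-sphere thus also governs the Garnier transcendents.

Three questions are left open. The first is whether every superintegrable operator, of any order, comes from an isomonodromic deformation of a connection on an algebraic curve. The second is to find the monodromy data for which the symmetries persist at all energies. The third is whether Theorem 1 has an analogue in higher dimensions, where the reduction to a one-variable model is no longer available.

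\end{document}
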